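\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\B}{\{0,1\}}
\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\NDISJ}{\mathrm{NDISJ}}
\newcommand{\SEL}{\mathrm{SEL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{\bf A Strong Direct Product Theorem for Multiparty Disjointness\\ with Streaming Players}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A strong direct product theorem says that a protocol with much less than $k$ times the resources needed for one instance solves all of $k$ instances only with probability $2^{-\Omega(k)}$. Klauck proved this for two-party Disjointness at the optimal rate of $\Omega(n)$ bits per instance. For three or more players in the number-on-the-forehead model, the known randomized bounds stop at $\sqrt n$, even for one instance.

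We obtain the optimal rate, for every fixed number of players, under a restriction on how one of the sets is accessed. This set arrives as a long stream of bit flips, and the players who see it pay for the memory they use in each pass. Rounds, local computation and access to the other sets are unrestricted. The theorem covers all protocols whose messages are $\mathbb F_2$-linear in one of the sets. For these we also prove a randomized lifting theorem with a gadget of constant size.

The main tool is a Heavy Parity Lemma for cylinder intersections. We do not improve the bound for unrestricted protocols.
\end{abstract}

\section{Introduction}

\subsection{Direct product theorems and multiparty Disjointness}

Suppose that one instance of a communication problem requires $c$ bits. A \emph{strong direct product theorem} (SDPT) asserts that a protocol with a small fraction of $kc$ bits gets all answers to $k$ instances right only with probability $2^{-\Omega(k)}$. Two-party Disjointness on a universe of size $n$ requires $\Omega(n)$ bits \cite{ks,razborov}, and Klauck \cite{klauck} proved an SDPT at this rate.

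One of his applications concerns the number-on-the-forehead (NOF) model \cite{cfl}. Here there are $t+1$ sets and $t+1$ players, and each player sees all sets but one. Improving on \cite{bpsw}, Klauck obtained the bound $\Omega(\sqrt n)$ for three players when one of them speaks only once, at the start. Following \cite{ls,ca}, Sherstov \cite{sherstov} proved $\Omega(\sqrt n/(t2^t))$ for all randomized protocols, together with a direct product theorem at that rate. Deterministic protocols need $\Omega(n/4^t)$ bits \cite{ry}.

Whether randomized protocols need linear communication is open even for three players. One reason is that arguments based on discrepancy also apply to quantum protocols, for which $O(\sqrt n\log n)$ qubits suffice \cite{bcw}. The regularity method of \cite{klm} can tell classical and quantum protocols apart, as Wang, Wu and Yang \cite{wwy} recently showed for a different problem, but their lower bound is far below $\sqrt n$.

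We pass the square root by restricting access to a single set. That set is presented as a stream of bit flips. A player who sees it may make any number of passes, and may process the stream in any way that depends on the other sets he sees. The memory used in each pass is added to the communication. The player who does not see this set is unrestricted. In Section~\ref{sec:dpt} we prove:

\begin{quote}
{\bf SDPT for streaming players:}\\
For every fixed number of players there is a $\beta>0$ such that, for large $n$, protocols of cost $\beta kn$ solve $k$ instances of Disjointness of size $n$ with worst-case success probability $2^{-\Omega(k)}$.
\end{quote}

The rate is optimal. We know of no earlier bound above $\sqrt n$ in this model, or for the linear protocols discussed below. The quantum analogue is false, because the protocol of \cite{bcw} accesses one of the sets only by querying its bits in superposition.

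We stress that this falls short of the main open problem. Nothing here improves Sherstov's bound for unrestricted protocols. Section~\ref{sec:amb} says where the restriction is used.

The proof has three steps. First we show that, on any cylinder intersection, the player who cannot see the streamed set almost never learns a long parity of the bits that matter to him. This is the Heavy Parity Lemma, and it needs no restriction on the protocol. Second, on a long stream this player's knowledge is a convolution of many such states of knowledge. The convolution depends essentially on a subspace of short parities, and hence on few bits. Third, the resulting weighted family of subcubes is handled by linear programming duality.

\subsection{Applications}

\subsubsection{Linear Protocols}

Call a protocol \emph{linear} if the players who see one particular input write only parities of its bits. Which parity they write may depend arbitrarily on everything else they know. Several of the best known NOF protocols have this form, for instance those for generalized inner product \cite{grolmusz} and for shift and addressing functions \cite{prs,bgkl}. A parity can be computed in one pass with one bit of memory, so our theorem shows that no such protocol solves Disjointness with $o(n)$ bits.

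For linear protocols we prove more. Randomized query complexity lifts to this model, for all partial functions, with a gadget of constant size and a constant factor loss. For unrestricted two-party protocols, randomized lifting was proved with a gadget of polynomial size in \cite{gpw}.

\subsubsection{Communication-Space Tradeoffs and Proofs}

Fix the number of players. If they write $C$ bits and make $p$ passes with space $S$, then Disjointness requires $C+pS=\Omega(n)$. If they receive a proof of length $w$ and verify it at cost $c$, then $(w+1)(c+1)=\Omega(n)$. This is the tradeoff that Klauck \cite{klauck03} obtained for two players. As in \cite{klauck}, the SDPT also holds for Arthur-Merlin protocols of limited ambiguity.

\subsection{Linear Sketches and the Partition Bound}

That algorithms for long update streams behave like linear sketches is known from the work of Li, Nguyen and Woodruff \cite{lnw}. Our convolution step follows the Fourier-analytic proof of Hosseini, Lovett and Yaroslavtsev \cite{hly}. These results do not suffice here. Applied to the players jointly, they produce a sketch that may depend on all the other sets, and such a sketch solves Disjointness with $O(1)$ bits. The Heavy Parity Lemma is what rules out this sketch.

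The subcubes we obtain form a solution to the program behind the query partition bound of Jain and Klauck \cite{jk}. Describing transcripts by nonnegative combinations of subcubes goes back to \cite{glmwz}. The way we use the partition constraint, by comparing with inputs that intersect more often, is taken from \cite{klauck}.

\section{Preliminaries}

\subsection{Multiparty Communication}

Throughout, $t\ge2$ and the players are $P_0,\dots,P_t$. The inputs are sets $a_1,\dots,a_t,b\subseteq[n]$, which we identify with bit strings. Player $P_0$ sees $a_1,\dots,a_t$. For $j\ge1$, player $P_j$ sees $b$ and every $a_i$ with $i\ne j$. The function $\NDISJ_n$ is $1$ if some element lies in all $t+1$ sets, and Disjointness is its negation. In $\NDISJ_n^{(k)}$ each input is a concatenation of $k$ strings, and the task is to output all $k$ values.

The players write on a blackboard and have public coins. The output is determined by the blackboard and the coins. Success probability refers to the worst input.

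For bit strings, $|v|$ is the Hamming weight and $\ip vu$ is the inner product modulo $2$. A subcube of codimension $r$ is obtained by fixing $r$ coordinates. If $x=(x_1,\dots,x_t)$, then $x_{-j}$ is $x$ with $x_j$ removed.

\subsection{Streaming Players}

A \emph{stream} for $b$ is a sequence of strings $b^1,\dots,b^m$, called \emph{batches}, with $b^1\oplus\dots\oplus b^m=b$.

\begin{definition}
A deterministic \emph{streaming protocol} is a protocol tree with two kinds of inner nodes.
\begin{enumerate}
\item $P_0$ writes a bit that depends on the sets he sees.
\item Some $P_j$ with $j\ge1$ makes a \emph{pass} with $S\ge1$ bits of memory. He starts with $M=0^S$, replaces $M$ by $f_s(M,b^s)$ for $s=1,\dots,m$, and writes the final $M$. The functions $f_s$ are arbitrary, and may depend on the node and on the sets $a_i$ with $i\ne j$.
\end{enumerate}
The \emph{cost} is the largest number of bits written on a path of the tree. A randomized streaming protocol is a distribution on such trees. Its success probability refers to the worst input and the worst stream of $m$ batches.
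\end{definition}

A protocol of cost $d$ has at most $2^d$ leaves. A player may read a whole batch at once, so the model includes algorithms that read single bit flips. A message that does not depend on $b$ is sent by a pass that ignores the stream.

\begin{definition}
A protocol is \emph{linear} if every bit written by a player $P_j$ with $j\ge1$ has the form $\ip vb\oplus c$. Here $v$ and $c$ may depend on the blackboard, the coins and the sets $a_i$ with $i\ne j$.
\end{definition}

For every $m$, a linear protocol is a streaming protocol of the same cost.

\section{The Direct Product Theorem}\label{sec:dpt}

\begin{theorem}[SDPT for streaming players]\label{th:main}
Let $n\ge2000\cdot8^t$ and $m\ge(kn)^2$. Every randomized streaming protocol for $\NDISJ_n^{(k)}$ of cost at most $kn/(2000\cdot8^t)$ has success probability at most $3\cdot(3/4)^k$. In particular this holds for linear protocols.
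\end{theorem}

\subsection{Reformulating the Problem}

We use a selector gadget in the style of \cite{ls,ca}. Let $x_1,\dots,x_t\in\B^N$, and write $x(i)=(x_{1,i},\dots,x_{t,i})\in\B^t$. Let $z$ consist of $N$ blocks of $2^t$ bits, indexed by pairs $(i,\alpha)\in[N]\times\B^t$. Define
\[
\SEL(x,z)=\bigl(z_{i,x(i)}\bigr)_{i\in[N]}\in\B^N.
\]
For fixed $x$ this map is linear in $z$ and surjective.

Put $a_j=\{(i,\alpha):\alpha_j=x_{j,i}\}$ and $b=z$. The common elements of these sets are the pairs $(i,x(i))$ with $z_{i,x(i)}=1$. Now let
\[
\ell=\lfloor n/2^t\rfloor,\qquad N=k\ell,
\]
assign $\ell$ blocks to each instance, and pad with zeros. A protocol for $\NDISJ_n^{(k)}$ then computes $\OR_\ell^{(k)}(\SEL(x,z))$, the tuple of ORs of $k$ disjoint groups of $\ell$ bits. Player $P_0$ sees $x$, and $P_j$ sees $x_{-j}$ and the stream for $z$.

For $u\in\B^N$, let $\nu_u$ be the uniform distribution on tuples $(x,z^1,\dots,z^m)$, conditioned on
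\[
\SEL(x,z^1\oplus\dots\oplus z^m)=u.
\]
If $m\ge2$, then each pair $(x,z^s)$ is uniformly distributed under $\nu_u$.

\begin{lemma}[Main]\label{lem:main}
Let $\Pi$ be a randomized streaming protocol of cost at most $d$ on inputs $(x,z)$ with $N$ blocks and $m\ge9N^2$ batches. Let $1\le\lambda\le N$ be an integer, and put
\[
\Delta=2\cdot4^t(3d+\lambda+3).
\]
There are weights $w_{o,C}\ge0$, indexed by outputs $o$ and by subcubes $C\subseteq\B^N$ of codimension at most $\Delta$, such that for every $u\in\B^N$,
\[
\sum_o\Bigl|\Pr_{\nu_u}[\Pi\text{ outputs }o]-\sum_{C\ni u}w_{o,C}\Bigr|\le2^{-\lambda}.
\]
\end{lemma}

\subsection{Our Approach}

Discrepancy arguments show that the probability of a transcript, viewed as a function of $u$, has small Fourier coefficients at high levels. This alone does not give a linear bound. The function $(1-|u|)^2$ is nonnegative and has degree two, yet it separates weight $0$ from weight $1$. Lemma~\ref{lem:main} says that streaming protocols produce only nonnegative combinations of subcubes of small codimension, which cannot make this separation.

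We first derive Theorem~\ref{th:main} from Lemma~\ref{lem:main}. We then derive Lemma~\ref{lem:main} from the Heavy Parity Lemma, which is proved last.

\subsection{The Linear Program and a Dual Solution}

Let $f=\OR_\ell^{(k)}$ and $A\ge1$. The following program has a variable $w_{o,C}\ge0$ for each $o\in\B^k$ and each subcube $C$ of codimension at most $k\ell/40$:
\begin{align}
\max\ \sigma\quad\text{s.t.}\quad&\sum_{C\ni u}w_{f(u),C}\ge\sigma&&\text{for all }u,\label{eq:succ}\\
&\sum_o\sum_{C\ni u}w_{o,C}\le A&&\text{for all }u.\label{eq:part}
\end{align}

\begin{lemma}\label{lem:lp}
The optimum is at most $A\cdot(3/4)^k$.
\end{lemma}

\begin{proof}
We define two distributions on $\B^\ell$. Under $\mu_1$, the string $0$ has probability $1/2$ and each unit vector has probability $1/(2\ell)$. Under $\mu_1'$ these probabilities are $1/4$ and $3/(4\ell)$. Let $D\subseteq\B^\ell$ be a subcube of codimension $r$. Then
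\[
\mu_1(D\cap\OR^{-1}(1))\le\tfrac23\,\mu_1'(D).
\]
If $0\notin D$, then $\mu_1(D\cap\OR^{-1}(0))=0$. If $0\in D$, then $\mu_1(D\cap\OR^{-1}(0))=1/2$, while $\mu_1'(D)=\frac14+\frac34(1-r/\ell)$. Hence, for both values of $c$, the quantity $\mu_1(D\cap\OR^{-1}(c))$ is at most $\frac23\mu_1'(D)$ when $r\le\ell/4$. It is at most $2\mu_1'(D)$ for every $r$.

Let $\mu$ and $\mu'$ be the $k$-fold products of $\mu_1$ and $\mu_1'$. A subcube $C$ in the program fixes more than $\ell/4$ coordinates in at most $k/10$ groups. So for every $o$,
\[
\mu(C\cap f^{-1}(o))\le(2/3)^k\,3^{k/10}\mu'(C)\le(3/4)^k\mu'(C).
\]
Averaging (\ref{eq:succ}) under $\mu$ and (\ref{eq:part}) under $\mu'$ gives
\[
\sigma\le\sum_{o,C}w_{o,C}\,\mu(C\cap f^{-1}(o))\le(3/4)^k\sum_{o,C}w_{o,C}\,\mu'(C)\le A\cdot(3/4)^k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let the protocol have cost $d$ and success probability $\sigma$. We have $n/2^{t+1}\le\ell\le n/4$, so $m\ge9N^2$. Apply Lemma~\ref{lem:main} with $\lambda=k$. Both $d$ and $k$ are at most $kn/(2000\cdot8^t)$, so
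\[
\Delta\le2\cdot4^t(3d+4k)\le\frac{14\,kn}{2000\cdot2^t}\le\frac{k\ell}{40}.
\]
The weights are therefore feasible for the program with $A=1+2^{-k}$, and they have value at least $\sigma-2^{-k}$. By Lemma~\ref{lem:lp},
\[
\sigma\le2^{-k}+(1+2^{-k})(3/4)^k\le3\cdot(3/4)^k.\qedhere
\]
\end{proof}

\subsection{From Protocols to Subcubes}

The next lemma is the only place where we use that each $P_j$ misses $x_j$. The maximum is inside the expectation, so the parity may be chosen with full knowledge of $x$. A maximum over the empty set is read as $0$.

\begin{lemma}[Heavy Parity Lemma]\label{lem:hpl}
Let $\chi(x,z)=\prod_{j=1}^t\chi_j(x_{-j},z)$, where each $\chi_j$ takes values in $[-1,1]$. For uniform $x$ and $z$ and every $W\ge1$,
\[
\E_x\ \max_{v\in\B^N,\ |v|\ge W}\ \Bigl|\E_z\,\chi(x,z)(-1)^{\ip v{\SEL(x,z)}}\Bigr|\le\exp(-W/4^t).
\]
\end{lemma}

We also use a standard observation. The \emph{support} of a subspace is the union of the supports of its elements.

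\begin{fact}\label{fact:support}
If all elements of a subspace $V\subseteq\mathbb F_2^N$ have weight less than $W$, then its support has size less than $2W$.
\end{fact}

Indeed, a uniformly random element of $V$ is $1$ at each coordinate of the support with probability $1/2$.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
It suffices to treat a deterministic protocol, since we can average the weights over the coins. Put $W=\Delta/2=4^t(3d+\lambda+3)$.

\medskip\noindent\emph{Histories.}
Fix a leaf $\tau$. The passes on the path to $\tau$ use at most $d$ bits of memory in total. Let $M_s$ be the concatenation of their memory contents after batch $s$. The string $M_0$ consists of zeros, and $M_m$ is determined by $\tau$.

For two such concatenations $M,M'$, let $Z_{\tau,s,M,M'}(x)$ be the set of all $z$ with the following property: if $z$ is read as batch $s$, then every pass on the path to $\tau$ takes its part of $M$ to its part of $M'$. Grouping the passes by player, we see that the indicator of this set has the form $\prod_j\chi_j(x_{-j},z)$.

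The \emph{history} of an execution is $h=(x,\tau,M_1,\dots,M_{m-1})$. Consider a history that occurs, and write $Z_s=Z_{\tau,s,M_{s-1},M_s}(x)$. By induction along the path to $\tau$, a stream produces $h$ on input $x$ if and only if $z^s\in Z_s$ for all $s$.

Let $\pi(h)$ be the probability of $h$ when $x$ and all batches are uniform. Conditioned on $h$, the batches are independent, and $z^s$ is uniform on $Z_s$. Define
\[
\beta_s(v)=\E_{z\in Z_s}(-1)^{\ip v{\SEL(x,z)}},\qquad c_h(v)=\prod_{s=1}^m\beta_s(v).
\]
Before conditioning on $h$, the string $U=\SEL(x,z^1\oplus\dots\oplus z^m)$ is uniform. After conditioning, the expectation of $(-1)^{\ip vU}$ is $c_h(v)$. Bayes' rule and Fourier inversion give
\begin{equation}\label{eq:bayes}
\nu_u(h)=\pi(h)\,q_h(u),\qquad q_h(u)=2^N\Pr[U=u\mid h]=\sum_vc_h(v)(-1)^{\ip vu}.
\end{equation}

\medskip\noindent\emph{Most histories are good.}
Call a nonempty set $Z$ \emph{bad for $x$} if there is a $v$ with $|v|\ge W$ and
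\[
\Bigl|\E_{z\in Z}(-1)^{\ip v{\SEL(x,z)}}\Bigr|>\tfrac12.
\]
The density of a bad set is at most twice the maximum in Lemma~\ref{lem:hpl}, taken for its indicator function. For each $s$ there are at most $2^{3d}$ triples $(\tau,M,M')$. Hence for uniform $(x,z)$, the probability that $z$ lies in some set $Z_{\tau,s,M,M'}(x)$ that is bad for $x$ is at most
\[
2^{3d+1}\exp(-W/4^t)\le2^{-\lambda-2}.
\]
Call $h$ \emph{good} if at most $m/2$ of its sets $Z_1,\dots,Z_m$ are bad for $x$. Each pair $(x,z^s)$ is uniform under $\nu_u$, so Markov's inequality shows that for every $u$,
\begin{equation}\label{eq:good}
\Pr_{\nu_u}[h\text{ is not good}]\le2^{-\lambda-1}.
\end{equation}

\medskip\noindent\emph{A good history depends on few bits.}
Fix a good history $h$, and put
\[
\Gamma=\{v:|c_h(v)|\ge2^{-3N}\},\qquad V=\operatorname{span}\Gamma,\qquad\rho(v)=\sum_{s=1}^m\bigl(1-|\beta_s(v)|\bigr).
\]
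Since $1-y\le-\ln y$, every $v\in\Gamma$ satisfies $\rho(v)\le3N\ln2$.

The number $1-|\beta_s(v)|$ is twice the probability, for uniform $z\in Z_s$, that $\ip v{\SEL(x,z)}$ differs from its more likely value. By the union bound, $\rho(v+v')\le\rho(v)+\rho(v')$. Every $v\in V$ is a sum of at most $N$ elements of $\Gamma$, and so
\[
\rho(v)\le3N^2\ln2<m/4\qquad\text{for all }v\in V.
\]
On the other hand, if $|v|\ge W$, then $|\beta_s(v)|\le1/2$ for at least $m/2$ indices $s$, which gives $\rho(v)\ge m/4$. Thus all elements of $V$ have weight less than $W$. By Fact~\ref{fact:support}, the support $J_h$ of $V$ has size less than $\Delta$.

Let $\tilde q_h(u)$ be the average of $q_h$ over all strings that agree with $u$ on $J_h$. This function is nonnegative and depends only on the bits in $J_h$. It arises from the sum in (\ref{eq:bayes}) by deleting the terms $v$ that are not supported in $J_h$. None of these lies in $\Gamma$, so
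\begin{equation}\label{eq:junta}
|q_h(u)-\tilde q_h(u)|\le2^N\cdot2^{-3N}=2^{-2N}\qquad\text{for all }u.
\end{equation}

\medskip\noindent\emph{The weights.}
For each good $h$, with output $o$, and each subcube $C$ that fixes exactly the coordinates in $J_h$, add to $w_{o,C}$ the value of $\pi(h)\tilde q_h$ on $C$. By (\ref{eq:bayes}), (\ref{eq:good}) and (\ref{eq:junta}), the total error at any $u$ is at most
\[
2^{-\lambda-1}+2^{-2N}\sum_h\pi(h)\le2^{-\lambda}.\qedhere
\]
\end{proof}

\subsection{The Heavy Parity Lemma}

We use the inequality of Babai, Nisan and Szegedy \cite{bns}, in the form given in \cite{raz}. Let $x^0,x^1$ be independent uniform copies of $x=(x_1,\dots,x_t)$. For $\omega\in\B^t$, put $x^\omega=(x_1^{\omega_1},\dots,x_t^{\omega_t})$, so that $\omega=0$ gives $x^0$.

\begin{fact}\label{fact:bns}
If $\varphi,g_1,\dots,g_t$ take values in $[-1,1]$, then
\[
\Bigl|\E_x\varphi(x)\prod_{j=1}^tg_j(x_{-j})\Bigr|^{2^t}\le\E_{x^0,x^1}\prod_{\omega\in\B^t}\varphi(x^\omega).
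\]
\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:hpl}]
We may assume $W\le N$. For each $x$, choose a vector $v(x)$ that attains the maximum. Let $\epsilon(x)\in\{-1,1\}$ be the sign of the corresponding expectation, and put
\[
\varphi(x,z)=\epsilon(x)\,(-1)^{\ip{v(x)}{\SEL(x,z)}}.
\]
The quantity to be bounded is $\delta=\E_{x,z}\chi(x,z)\varphi(x,z)$. By Jensen's inequality, and by Fact~\ref{fact:bns} applied for each $z$,
\begin{equation}\label{eq:box}
\delta^{2^t}\le\E_{x^0,x^1}\ \E_z\prod_{\omega\in\B^t}\varphi(x^\omega,z).
\end{equation}
For fixed $x^0,x^1$, the product is, up to sign, $-1$ raised to a sum of bits of $z$. Its expectation over $z$ is zero if some bit occurs exactly once in that sum.

Suppose there is an index $i$ with $v(x^0)_i=1$ and $x^1_{j,i}\ne x^0_{j,i}$ for all $j$. Then $x^\omega(i)=x^0(i)\oplus\omega$ for every $\omega$. So the bit $z_{i,x^0(i)}$ is selected only for $\omega=0$, and it occurs exactly once.

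Given $x^0$, there are at least $W$ indices with $v(x^0)_i=1$. Each has the required property with probability $2^{-t}$, independently of the others. Hence the right side of (\ref{eq:box}) is at most $(1-2^{-t})^W\le\exp(-W/2^t)$. Taking $2^t$-th roots proves the lemma.
\end{proof}

\section{Applications}

\subsection{Lifting for Linear Protocols}

A linear protocol can be simulated by an actual decision tree. Here linearity refers to the input $z$.

\begin{theorem}\label{th:lift}
Let $\Pi$ be a randomized linear protocol of cost at most $d$ on inputs $(x,z)$ with $N$ blocks, and let $\lambda\ge1$. There is a randomized decision tree of depth at most $2\cdot4^t(2d+\lambda)$ with the following property. For every $u\in\B^N$, its output on $u$ is within statistical distance $2^{-\lambda}$ of the output of $\Pi$ on a uniform pair $(x,z)$ with $\SEL(x,z)=u$.
\end{theorem}

\begin{proof}
The tree first samples the coins of $\Pi$, so we may assume that $\Pi$ is deterministic. Put $W=4^t(2d+\lambda)$. For a leaf $\tau$, let $L_\tau(x)$ be the span of the linear forms in $z$ that are used on the path to $\tau$. Define the subspace
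\[
V_\tau(x)=\{v:\text{the form }z\mapsto\ip v{\SEL(x,z)}\text{ lies in }L_\tau(x)\}.
\]

Fix $\tau$ and a subset of the nodes on its path at which some $P_j$ with $j\ge1$ writes. Let $g_x(z)$ be the sum of the forms used at these nodes. Then $(-1)^{g_x(z)}$ has the shape required in Lemma~\ref{lem:hpl}. If $g_x=\ip v{\SEL(x,\cdot)}$ for some $v$ with $|v|\ge W$, then the maximum in that lemma equals $1$. So this happens with probability at most $\exp(-W/4^t)$ over $x$.

There are at most $4^d$ choices of leaf and subset. Hence, for all but a $2^{-\lambda}$ fraction of the $x$, every $V_\tau(x)$ contains only vectors of weight less than $W$. By Fact~\ref{fact:support}, every $V_\tau(x)$ then has a support of size less than $2W$.

The tree samples $x$ uniformly, and gives an arbitrary output if $x$ is exceptional. Otherwise it simulates $\Pi$. It can compute the bits of $P_0$ from $x$. Given $x$, $u$ and the transcript so far, $z$ is uniform on the affine subspace defined by the earlier forms and the $N$ selected bits. Let $g$ be the next form.
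\begin{itemize}
\item If $g$ is not in the span of the earlier forms and the selected bits, its value is uniform, and the tree tosses a coin.
\item Otherwise $g=g'+\ip v{\SEL(x,\cdot)}$, with $g'$ in the span of the earlier forms. The tree queries $u$ on the support of $v$ and computes the value of $g$.
\end{itemize}
This simulation is exact. Every $v$ that arises belongs to $V_\tau(x)$ for the leaf $\tau$ that is finally reached. So fewer than $2W$ bits are queried.
\end{proof}

Conversely, a query to $u_i$ can be answered with $t+1$ bits: $P_0$ writes $x(i)$, and $P_1$ writes $z_{i,x(i)}$. Together with standard error reduction, this gives the following.

\begin{corollary}
Fix $t$. For every partial Boolean function $f$, the bounded-error cost of linear protocols for $f\circ\SEL$ is within a constant factor of the randomized query complexity of $f$.
\end{corollary}

\subsection{Proofs and Communication-Space Tradeoffs}

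In a Merlin-Arthur protocol for Disjointness, a prover who sees the inputs and the stream, but not the coins, sends a proof of $w$ bits. The players then run a randomized streaming protocol of cost $c$. Disjoint inputs must have a proof that is accepted with probability at least $2/3$. On all other inputs, every proof must be accepted with probability at most $1/3$.

\begin{theorem}\label{th:ma}
If $m\ge n^2$, then every such protocol satisfies $(w+1)(c+1)=\Omega(n/8^t)$.
\end{theorem}

\begin{proof}
Let $N=\ell=\lfloor n/2^t\rfloor$. We may assume $w+4\le\ell$, since otherwise $n<2^t(w+4)$ and the claim is immediate. Repeating the verification reduces both errors to $2^{-w}/10$, at cost $d=O((w+1)c)$.

Apply Lemma~\ref{lem:main}, with $\lambda=w+4$, to the verifier for each of the $2^w$ proofs. Let $H(u)$ be the total weight, over all proofs, of the accepting subcubes that contain $u$. Then $H(u)$ is within $1/16$ of the sum of the acceptance probabilities under $\nu_u$. Hence $H(0)\ge\frac9{10}-\frac1{16}\ge\frac45$. For every unit vector $e_i$ we have $H(e_i)\le\frac1{10}+\frac1{16}\le\frac15$.

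A subcube of codimension at most $\Delta$ that contains $0$ also contains at least $\ell-\Delta$ unit vectors. Therefore
\[
\frac15\ge\frac1\ell\sum_iH(e_i)\ge\Bigl(1-\frac\Delta\ell\Bigr)H(0),
\]
which forces $\Delta\ge3\ell/4$. Since $\Delta=O(4^t(w+1)(c+1))$ and $\ell\ge n/2^{t+1}$, the theorem follows.
\end{proof}

\begin{corollary}
Suppose that the players solve Disjointness with bounded error on streams of $n^2$ batches. If they write $C$ bits between passes, make $p$ passes in total, and $P_1,\dots,P_t$ keep at most $S$ bits of memory each, then $C+pS=\Omega(n/8^t)$.
\end{corollary}

\begin{proof}
Let each player also write his memory on the blackboard after each pass. This gives a streaming protocol of cost at most $C+pS$, and this cost is at least $1$. Apply Theorem~\ref{th:ma} with $w=0$.
\end{proof}

\section{Limited Ambiguity and the Limits of the Method}\label{sec:amb}

Constraint (\ref{eq:part}) has room to spare, as does its counterpart in \cite{klauck}. An \emph{Arthur-Merlin streaming protocol} of cost $d$ and ambiguity $A\ge1$ is a distribution on lists of at most $2^d$ deterministic streaming protocols, one for each proof. Each of these has cost at most $d$, and either rejects or outputs a vector in $\B^k$. On every input and stream, at most $A$ protocols of a list do not reject. We count it as a success if at least one of them outputs the correct vector.

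\begin{theorem}
Under the assumptions of Theorem~\ref{th:main} on $n$, $m$ and the cost, an Arthur-Merlin streaming protocol of ambiguity $A$ for $\NDISJ_n^{(k)}$ has success probability at most $3A\cdot(3/4)^k$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:main} with $\lambda=d+k\le N$ to every protocol in a list. Now $\Delta\le2\cdot4^t(4d+4k)\le k\ell/40$. Add up the weights of the non-rejecting outputs, and average over the choice of the list. The total error at each $u$ is at most $2^d2^{-\lambda}=2^{-k}$. So if the success probability is $\sigma$, the weights satisfy (\ref{eq:succ}) with $\sigma-2^{-k}$ and (\ref{eq:part}) with $A+2^{-k}$. Lemma~\ref{lem:lp} completes the proof.
\end{proof}

Klauck also pointed to lower bounds for Arthur-Merlin protocols of unlimited ambiguity as an open problem. Cao, Qi and Wang \cite{cqw} have recently placed inner product outside the two-party polynomial hierarchy, which answers this for inner product. For Disjointness we know of no such bound, and our argument does not give one.

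The restriction on the players enters the proof of Lemma~\ref{lem:main} through the product formula for $c_h(v)$. Having many factors is what confines the significant Fourier coefficients to a subspace of short parities. An unrestricted protocol corresponds to a single factor. The Heavy Parity Lemma still applies to it, but does not exclude behaviour like that of $(1-|u|)^2$. For the same reason we obtain nothing for streams without deletions, or for messages that are polynomials of higher degree in $b$. Whether unrestricted randomized protocols for three-party Disjointness need more than $O(\sqrt n)$ bits remains open.

\end{document}
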